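\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\mc{\mathcal}
\def\mb{\mathbb}
\def\Ind{\operatorname{Ind}}
\def\rank{\operatorname{rank}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}

\begin{document}

\title{Lifting and classification of projections\\
in the corona algebra of $C_0(X)\otimes K$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Brown and Lee on projections in the corona algebra of $C_0(X)\otimes K$, with $X$ a compact interval, a half-line, the line or the circle. We obtain the lifting criterion, the description of $K_0$ by essential codimensions, and the criteria for Murray--von Neumann equivalence, unitary equivalence and homotopy, with no restriction on ranks. The main tool is an elementary fact: an open set lying over an interval or a circle has a continuous section if its fibers are non-empty and path connected.
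\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the classification of projections in the corona algebra of $I=C_0(X)\otimes K$. Here $X$ is $[0,1]$, $[0,\infty)$, $\mb{R}$ or $\mb{T}=[0,1]/\{0,1\}$, and $K$ is the algebra of compact operators on a separable infinite dimensional complex Hilbert space $H$. The subject begins with a lifting problem. Projections in the Calkin algebra always lift to projections, but a projection in $\mc{C}(I)=M(I)/I$ need only do so over the pieces of a finite partition of $X$. At each partition point the two adjacent liftings differ by a compact operator, so their essential codimension \cite{BDF} is defined. Brown and Lee \cite{BL} showed that these integers and the ranks of the local liftings decide whether the projection lifts, and also decide the four usual equivalence relations.

Their argument has several separate ingredients: Halmos' decomposition of a pair of projections, the Dixmier--Douady triviality theorem, a classification of continuous fields of Hilbert spaces proved by dimension theory, and Nagy's theorem on lifting unitaries modulo an ideal of stable rank one. Lee \cite{L1,L2,L3} extended the method to other fibers by means of $KK$-theory, using Michael's selection theorem in \cite{L2} to trivialize fields of infinite rank. Robert \cite{Ro} gave another approach to fields over low dimensional spaces, through Baire category and the density of elements with simple eigenvalues.

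We replace the four ingredients by one elementary selection lemma (Lemma \ref{L:select}), applied three times. To lift a projection, we look for a compact perturbation which makes a self-adjoint multiplier invertible. The Brown--Lee inequalities say exactly that a suitable perturbation exists at each single point, and the lemma does the rest. So the lifting theorem needs no continuous fields at all. The same argument lifts unitaries of index zero. The third application produces continuous orthonormal bases, from which a Murray--von Neumann equivalence is given by an explicit formula. Beyond textbook operator theory we quote only the connectedness of the unitary group of $M(I)$. It is quoted in \cite{BL} as well, and is needed only for the homotopy criterion.

The results themselves are due to Brown and Lee. We keep their local liftings and their derivation of the necessary conditions; what is new is the proof of sufficiency. Lemma \ref{L:select} is an easy one-dimensional relative of the theorems of Michael \cite{Mi} and Uspenskij \cite{Us}. The correspondence between projections and invertible perturbations is familiar from the theory of spectral sections \cite{MP,Wa}. Numbered references to \cite{BL} are to the 2010 arXiv version.

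Section \ref{S:codim} contains the facts about indices that we need. The lifting theorem is proved in Section \ref{S:lift}. Section \ref{S:class} treats the four equivalence relations and ends with examples. The orthonormal bases are constructed in Section \ref{S:app}.

\section{Essential codimension}\label{S:codim}

For $a,b\in B(H)$ we write $a\equiv b$ if $a-b\in K$. Ranks take values in $\{0,1,\dots,\infty\}$.

\begin{defn}
Let $p,q\in B(H)$ be projections and suppose that $a^*a\equiv p$ and $aa^*\equiv q$. Then $a\equiv qap$, and $qap:pH\to qH$ is Fredholm. We denote its index by $\Ind(a;p,q)$. If $p\equiv q$, the \textbf{essential codimension} is $[p:q]=\Ind(p;p,q)$, the index of $qp:pH\to qH$.
\end{defn}

\begin{prop}\label{P:index}
Whenever the terms are defined, the following hold.
\begin{itemize}
\item[(1)] $\rank p=\Ind(a;p,q)+\rank q$.
\item[(2)] $[p:q]+[q:r]=[p:r]$ and $[1-p:1-q]=-[p:q]$. If $q\le p$, then $[p:q]=\rank(p-q)$.
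\item[(3)] If $p'\equiv p$ and $q'\equiv q$, then $\Ind(a;p',q')=\Ind(a;p,q)+[p':p]-[q':q]$.
\item[(4)] If $\Ind(a;p,q)=0$, there is $w\equiv a$ with $w^*w=p$ and $ww^*=q$.
\item[(5)] \textup{(\cite{BDF})} If $[p:q]=0$, then $q=e^hpe^{-h}$ for a skew-adjoint $h\in K$.
\end{itemize}
\end{prop}

\begin{proof}
Part (1) holds for any Fredholm operator from $pH$ to $qH$. For (2) and (3), take indices in
\[
(rq)(qp)\equiv rp,\qquad qp+(1-q)(1-p)\equiv 1,\qquad q'ap'\equiv(q'q)(qap)(pp').
\]
The case $q\le p$ is clear. For (4), a finite rank perturbation of $qap$ is invertible from $pH$ to $qH$; let $w$ be its polar part. For (5), apply (4) to the pairs $p,q$ and $1-p,1-q$, and add the results. This gives a unitary $w\equiv1$ with $wpw^*=q$. By the spectral theorem for compact normal operators, every unitary $w\equiv1$ has a compact skew-adjoint logarithm.
\end{proof}

For a metric space $T$, let $\mc{M}(T)$ be the $C^*$-algebra of bounded functions $a:T\to B(H)$ such that $a$ and $a^*$ are strongly continuous. Its norm continuous $K$-valued elements form an ideal. If $T$ is locally compact, so does $C_0(T,K)$, and we write ``$a\equiv b$ on $T$'' for $a-b\in C_0(T,K)$. The next proof uses the pairing of eigenvalues from \cite[Lemma 4.2]{BL}.

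\begin{lem}\label{L:const}
Let $a,p,q\in\mc{M}(T)$, where $p,q$ are projections and $a^*a-p$, $aa^*-q$ are norm continuous and $K$-valued. Then $\Ind(a(x);p(x),q(x))$ is locally constant. It is zero if $T$ is a closed half-line on which $a^*a\equiv p$ and $aa^*\equiv q$.
\end{lem}

\begin{proof}
Put $b=qap$. Then $A=p-b^*b$ and $B=q-bb^*$ are norm continuous, $K$-valued and at most $1$. At each point, their eigenspaces for the eigenvalue $1$ are the kernel and cokernel of $b:pH\to qH$. For $0<\mu<1$, the operator $b$ maps the $\mu$-eigenspace of $A$ bijectively onto that of $B$. Hence for every $\lambda\in(0,1)$,
\[
\Ind(a;p,q)=\rank 1_{(\lambda,\infty)}(A)-\rank 1_{(\lambda,\infty)}(B).
\]
If $\lambda$ lies outside both spectra at a given point, these spectral projections are norm continuous near that point, so their ranks are constant near it. In the half-line case both projections are zero near infinity.
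\end{proof}

With $a=p$, the lemma applies to $[p(x):q(x)]$ whenever $p-q$ is norm continuous and $K$-valued.

\section{Lifting projections}\label{S:lift}

We use the standard identifications $I=C_0(X,K)$ and $M(I)=\mc{M}(X)$, and let $\pi:M(I)\to\mc{C}(I)$ be the quotient map. Interior points $x_1<\dots<x_n$, with $n\ge1$, cut $X$ into closed intervals $X_0,\dots,X_n$, where $x_i$ is the left end of $X_i$. On the circle $x_0=0=1$ is also a partition point, and indices are read modulo $n+1$. Let $J$ be the set of indices of the partition points.

A \emph{local lifting} of a projection $\bp=\pi(a)$ is a family of projections $p_i\in\mc{M}(X_i)$ with $p_i\equiv a$ on $X_i$. Its \emph{jumps} are the integers
\[
k_i=[p_i(x_i):p_{i-1}(x_i)],\qquad i\in J.
\]
Refining the partition only inserts zero jumps.

\begin{prop}
Every projection in $\mc{C}(I)$ has a local lifting.
\end{prop}

\begin{proof}
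Take $a$ self-adjoint, and note that $a^2-a\in I$. Given $y\in X$, the spectrum of $a(y)^2-a(y)$ is countable. So there is $\lambda\in(0,1)$ for which
\[
(a-\lambda)(a+\lambda-1)=(a^2-a)-(\lambda^2-\lambda)
\]
is invertible at $y$, and hence in $\mc{M}(Y)$ for a closed neighborhood $Y$ of $y$. Near an infinite end, $\lambda=1/2$ works on a half-line $Y$. In both cases $1_{(\lambda,\infty)}(a|_Y)$ is a projection in $\mc{M}(Y)$ congruent to $a$ on $Y$. By compactness there is a finite partition subordinate to these sets.
\end{proof}

The following lemma is our main tool. For $\Omega\subset U\times E$ we write $\Omega_x=\{v:(x,v)\in\Omega\}$.

\begin{lem}\label{L:select}
Let $U$ be a relatively open subset of an interval or of the circle, and let $E$ be a normed space. Suppose that $\Omega\subset U\times E$ is open and that every $\Omega_x$ is non-empty and path connected. Then there is a continuous $c:U\to E$ with $c(x)\in\Omega_x$ for all $x$. If $U=X$ and $0\in\Omega_x$ for $x$ outside a compact set, then $c$ can be chosen with compact support.
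\end{lem}

\begin{proof}
We may assume that $U$ is connected. Since $\Omega$ is open, a constant function works near each point. So we can cut $U$ into a locally finite family of intervals, closed in $U$, and choose on each a constant which works there. For the last assertion, choose the constant $0$ on a half-line at each infinite end.

Let $y$ be a cut point, and join the constant on its left to the constant on its right by a path $\gamma:[0,1]\to\Omega_y$. By compactness, $[y,y+\delta]\times\gamma([0,1])\subset\Omega$ for some $\delta>0$ smaller than the length of the interval on the right. On $[y,y+\delta]$, replace the constant by $\gamma((x-y)/\delta)$. Doing this at every cut point gives $c$.
\end{proof}

We first apply it to the set of perturbations which make a multiplier invertible.

\begin{lem}\label{L:open}
Let $a\in M(I)$ with $\pi(a)$ unitary, and put
\[
G=\{(x,c)\in X\times K: a(x)+c\text{ is invertible}\}.
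\]
Then $G$ is open, and $0\in G_x$ for $x$ outside a compact set. If $c\in I$ and $c(x)\in G_x$ for all $x$, then $b=a+c$ is invertible in $M(I)$, and the unitary $b|b|^{-1}$ lifts $\pi(a)$.
\end{lem}

\begin{proof}
An operator $b$ is invertible exactly when $b^*b$ and $bb^*$ are. For $b=a(x)+c$ these two products are norm continuous in $(x,c)$, and for $c=0$ they tend to $1$ at infinity. This proves the assertions about $G$. In the last assertion $b^*b$ and $bb^*$ are pointwise invertible elements of $1+I$, hence invertible, and $\pi(|b|)=1$.
\end{proof}

Suppose that $\bp$ lifts to a projection $g\in M(I)$. By Lemma \ref{L:const}, the integer $m_i=[g(x):p_i(x)]$ does not depend on $x\in X_i$. That lemma and Proposition \ref{P:index}(1),(2) give
\begin{align}
&m_i-m_{i-1}=-k_i &&\text{for } i\in J,\label{E:l1}\\
&-\rank p_i(x)\le m_i\le\rank(1-p_i(x)) &&\text{for } x\in X_i,\label{E:l2}\\
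&m_i=0 &&\text{if $X_i$ is unbounded.}\label{E:l3}
\end{align}

\begin{thm}[{\cite[Theorem 3.5]{BL}}]\label{T:lift}
Let $(p_i)$ be a local lifting of $\bp$, with jumps $k_i$. Then $\bp$ lifts to a projection in $M(I)$ if and only if \eqref{E:l1}--\eqref{E:l3} have a solution in integers $m_0,\dots,m_n$.
\end{thm}

\begin{proof}
Let $(m_i)$ be a solution. Choose a self-adjoint $a$ with $\pi(a)=2\bp-1$, and let $G'=G\cap(X\times K_{sa})$, with $G$ as in Lemma \ref{L:open}. On $G'$ put $b(x,c)=a(x)+c$, and let $P=\frac12(1+b|b|^{-1})$ be its positive spectral projection. The function $b^2-1$ is norm continuous and $K$-valued. Hence so is $|b|^{-1}-1$, and over $X_i$ so is
\begin{equation}\label{E:P}
2(P-p_i)=b(|b|^{-1}-1)+c+\bigl(a-(2p_i-1)\bigr).
\end{equation}
Define
\[
\nu(x,c)=[P(x,c):p_i(x)]-m_i\qquad\text{for }(x,c)\in G',\ x\in X_i.
\]
By \eqref{E:l1} the two definitions over a partition point agree, and by Lemma \ref{L:const} the function $\nu$ is locally constant. Thus $\Omega=\nu^{-1}(0)$ is open in $X\times K_{sa}$. Fix $x\in X_i$.

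\emph{The fiber $\Omega_x$ is non-empty.} By \eqref{E:l2} we can enlarge or shrink the range of $p_i(x)$ by $|m_i|$ dimensions to get a projection $r$ with $[r:p_i(x)]=m_i$. Then $2r-1-a(x)\in\Omega_x$.

\emph{The fiber $\Omega_x$ is path connected.} For $c\in\Omega_x$, the path $b|b|^{-\tau}$, $0\le\tau\le1$, joins $b=a(x)+c$ to $2P-1$. If $P$ and $P'$ arise from two points of $\Omega_x$, then $[P:P']=0$. So by Proposition \ref{P:index}(5) a path $e^{\tau h}(2P-1)e^{-\tau h}$, with $h$ compact and skew-adjoint, joins $2P-1$ to $2P'-1$. After subtracting $a(x)$, these paths lie in $G'_x$. They stay in $\Omega_x$ because $\nu$ is locally constant.

\emph{Near an infinite end, $0\in\Omega_x$.} By Lemma \ref{L:open} and \eqref{E:P}, $P(\cdot,0)$ is defined and congruent to $p_i$ on a half-line. There $\nu(x,0)=0$, by Lemma \ref{L:const} and \eqref{E:l3}.

Lemma \ref{L:select} now gives a self-adjoint $c\in I$ with $c(x)\in G_x$ for all $x$. By Lemma \ref{L:open}, $2\bp-1$ lifts to a self-adjoint unitary, so $\bp$ lifts to a projection.
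\end{proof}

\begin{prop}\label{P:unitary}
If $\pi(a)$ is unitary and every $a(x)$ has Fredholm index zero, then $\pi(a)$ lifts to a unitary in $M(I)$.
\end{prop}

\begin{proof}
Each $G_x$ is non-empty because the index is zero. It is also path connected: $b|b|^{-\tau}$ joins an invertible $b\equiv a(x)$ to a unitary, and two unitaries congruent to $a(x)$ differ by a factor $e^h$ with $h\in K$. Apply Lemmas \ref{L:select} and \ref{L:open}.
\end{proof}

\section{Homotopy classification of projections}\label{S:class}

We write $\sim$, $\sim_u$ and $\sim_h$ for Murray--von Neumann equivalence, unitary equivalence and homotopy. Throughout this section, $(p_i)$ and $(q_i)$ are arbitrary local liftings of projections $\bp,\bq\in\mc{C}(I)$ over a common partition, with jumps $k_i$ and $l_i$ respectively. We need one more consequence of Lemma \ref{L:select}, which is proved in the Appendix.

\begin{lem}\label{L:frame}
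Let $Y$ be a closed interval, possibly unbounded, and let $p\in\mc{M}(Y)$ be a projection. Put $U_j=\{x\in Y:\rank p(x)\ge j\}$ for $j\ge1$.
\begin{itemize}
\item[(1)] There are continuous functions $e_j:U_j\to H$ such that, for each $x$, the vectors $e_j(x)$ with $j\le\rank p(x)$ form an orthonormal basis of $p(x)H$.
\item[(2)] If $q\in\mc{M}(Y)$ is a projection and $\rank q(x)=\rank p(x)$ for all $x$, then $u^*u=p$ and $uu^*=q$ for some $u\in\mc{M}(Y)$.
\end{itemize}
\end{lem}

Suppose that $u\in M(I)$ \emph{implements} $\bp\sim\bq$, that is, $\pi(u^*u)=\bp$ and $\pi(uu^*)=\bq$. By Lemma \ref{L:const}, the integer $t_i=\Ind(u(x);p_i(x),q_i(x))$ does not depend on $x\in X_i$. We call $t_0,\dots,t_n$ the \emph{indices} of $u$. The same lemma and Proposition \ref{P:index}(1),(3) give
\begin{align}
&t_i-t_{i-1}=k_i-l_i &&\text{for } i\in J,\label{E:m1}\\
&\rank p_i(x)=t_i+\rank q_i(x) &&\text{for } x\in X_i,\label{E:m2}\\
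&t_i=0 &&\text{if $X_i$ is unbounded.}\label{E:m3}
\end{align}

\begin{thm}[{\cite[Proposition 4.9]{BL}}]\label{T:mvn}
We have $\bp\sim\bq$ if and only if \eqref{E:m1}--\eqref{E:m3} have a solution in integers $t_0,\dots,t_n$. Every solution is the family of indices of some $u$ implementing $\bp\sim\bq$.
\end{thm}

\begin{proof}
Let $(t_i)$ be a solution. Assume first that every $t_i$ is zero, so that $k_i=l_i$. Lemma \ref{L:frame}(2) gives $u_i\in\mc{M}(X_i)$ with $u_i^*u_i=p_i$ and $u_iu_i^*=q_i$. For $i\in J$, Proposition \ref{P:index}(3) gives
\[
\Ind\bigl(u_{i-1}(x_i);p_i(x_i),q_i(x_i)\bigr)=k_i-l_i=0.
\]
So there is $w_i\equiv u_{i-1}(x_i)$ with $w_i^*w_i=p_i(x_i)$ and $w_iw_i^*=q_i(x_i)$. The operator $u_i(x_i)^*w_i$ is unitary on $p_i(x_i)H$, and so has a bounded skew-adjoint logarithm $h_i$ there. Extend $h_i$ by zero to $H$; then $w_i=u_i(x_i)e^{h_i}$. Take a continuous, compactly supported $\phi_i:X_i\to[0,1]$ which is $1$ at $x_i$ and $0$ at the other end of $X_i$, if there is one. Define
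\[
u=u_i\exp(\phi_i\,p_ih_ip_i)+\phi_i\cdot\bigl(u_{i-1}(x_i)-w_i\bigr)\qquad\text{on }X_i,\ i\in J,
\]
and $u=u_0$ on $X_0$ if $X\ne\mb{T}$. At $x_i$ both adjacent formulas give $u_{i-1}(x_i)$, so $u\in M(I)$. The exponential is a unitary commuting with $p_i$, so the first summand is a partial isometry from $p_i$ to $q_i$. The second summand lies in $C_0(X_i,K)$. Hence $u$ implements $\bp\sim\bq$, with all indices zero.

In general, suppose $t_i>0$. Then $X_i$ is compact and $\rank p_i\ge t_i$ everywhere on it. Let $p_i'$ be $p_i$ minus the projection onto the span of the vectors $e_1,\dots,e_{t_i}$ of Lemma \ref{L:frame}(1), and let $q_i'=q_i$. If $t_i<0$, remove $-t_i$ basis vectors from $q_i$ instead, and if $t_i=0$, change nothing. The new local liftings satisfy $\rank p_i'=\rank q_i'$ and
\begin{equation}\label{E:shift}
[p_i:p_i']-[q_i:q_i']=t_i.
\end{equation}
Their jumps therefore satisfy $k_i'-l_i'=k_i-l_i-t_i+t_{i-1}=0$, and the first case applies to them. By \eqref{E:shift} and Proposition \ref{P:index}(3), the resulting $u$ has indices $t_i$ with respect to the original liftings.
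\end{proof}

Everything above applies to matrices over $\mc{C}(I)$, with $H^N$ in place of $H$.

\begin{thm}[{\cite[Theorem 4.6]{BL}}]\label{T:K0}
If $X$ is $\mb{R}$ or $\mb{T}$, then
\[
\chi([\bp]_0-[\bq]_0)=\sum_{i\in J}k_i-\sum_{i\in J}l_i
\]
defines an isomorphism $\chi:K_0(\mc{C}(I))\to\mb{Z}$. If $X$ is $[0,1]$ or $[0,\infty)$, then $K_0(\mc{C}(I))=0$.
\end{thm}

\begin{proof}
We have $[\bp]_0=[\bq]_0$ if and only if $\bp\oplus1_N\sim\bq\oplus1_N$ for some $N\ge1$. Adding $1_N$ preserves the jumps and makes all ranks infinite. So by Theorem \ref{T:mvn} the classes agree exactly when \eqref{E:m1} and \eqref{E:m3} have a common solution. On $[0,1]$ and $[0,\infty)$ they always do. On $\mb{R}$ and $\mb{T}$ they do if and only if $\sum k_i=\sum l_i$. Since jumps add under direct sums, $\chi$ is a well-defined injective homomorphism.

For surjectivity take $H=L^2[0,1]$. As in \cite[Remark 5.8]{BL}, let $r(x)$ be the projection onto $\mb{C}1_{[0,x]}$, for $0\le x\le1$. It has rank one for $x>0$, and $r(0)=0$. It is strongly continuous, also at $0$, since $\|r(x)\xi\|\le\|1_{[0,x]}\xi\|$. The function $r(x)-xr(1)$ vanishes at $0$ and $1$. So it defines a multiplier on $\mb{T}$ and, extended by zero, on $\mb{R}$. Its image in $\mc{C}(I)$ is a projection, lifted locally by $r$ on $[0,1]$ and by $0$ elsewhere. The only non-zero jump is $[0:r(1)]=-1$.
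\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 4.8]{BL}}]
We have $[\bp]_0=0$ if and only if $\bp\oplus1\oplus0$ lifts to a projection.
\end{cor}

\begin{proof}
For $\bp\oplus1\oplus0$, condition \eqref{E:l2} is vacuous. Conditions \eqref{E:l1} and \eqref{E:l3} are \eqref{E:m1} and \eqref{E:m3} with $\bq=0$ and $t_i=-m_i$.
\end{proof}

The local liftings $(1-p_i)$ and $(1-q_i)$ have jumps $-k_i$ and $-l_i$. For them the conditions of Theorem \ref{T:mvn} read
\begin{align}
&s_i-s_{i-1}=l_i-k_i &&\text{for } i\in J,\label{E:s1}\\
&\rank(1-p_i(x))=s_i+\rank(1-q_i(x)) &&\text{for } x\in X_i,\label{E:s2}\\
&s_i=0 &&\text{if $X_i$ is unbounded.}\label{E:s3}
\end{align}
Given \eqref{E:m1}, condition \eqref{E:s1} says that $s_i+t_i$ is independent of $i$. We shall also use the theorem of Cuntz and Higson \cite{CH}: for a $\sigma$-unital $C^*$-algebra $A$, the unitary group of $M(A\otimes K)$ is path connected (indeed contractible) in the norm topology.

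\begin{cor}[{\cite[Corollaries 4.10 and 4.11]{BL}}]\label{C:hom}
We have $\bp\sim_u\bq$ if and only if there are integers $t_i,s_i$ satisfying \eqref{E:m1}--\eqref{E:m3} and \eqref{E:s1}--\eqref{E:s3}. We have $\bp\sim_h\bq$ if and only if these integers can be chosen with $s_i+t_i=0$ for all $i$.
\end{cor}

\begin{proof}
The unitaries which conjugate $\bp$ to $\bq$ are exactly the elements $\pi(u+v)$, where $u$ implements $\bp\sim\bq$ and $v$ implements $1-\bp\sim1-\bq$. So the first assertion follows from Theorem \ref{T:mvn}.

Let $t_i$ and $s_i$ be the indices of such $u$ and $v$. On $X_i$ we have
\[
u+v\equiv q_iup_i+(1-q_i)v(1-p_i),
\]
so $u(x)+v(x)$ has Fredholm index $s_i+t_i$ for $x\in X_i$. If $\bp\sim_h\bq$, some conjugating unitary is a product of exponentials of skew-adjoint elements. It lifts to a unitary, and hence $s_i+t_i=0$. Conversely, by Theorem \ref{T:mvn} any solution with $s_i+t_i=0$ is realized by some $u$ and $v$. Then $\pi(u+v)$ lifts to a unitary in $M(I)$ by Proposition \ref{P:unitary}. A path of unitaries from $1$ to this lifting gives a homotopy from $\bp$ to $\bq$.
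\end{proof}

We close with variants of the examples in \cite{BL}.

\begin{ex}
On $\mb{R}$, let $\bp$ be the image of the function equal to $r(|x|)-|x|r(1)$ on $[-1,1]$ and to $0$ elsewhere. Its local lifting $(0,r(|x|),0)$ has jumps $1$ and $-1$, so $[\bp]_0=0$. For the direct sum of $N\ge1$ copies of $\bp$, conditions \eqref{E:l1} and \eqref{E:l3} force $m_1=-N$. This violates \eqref{E:l2} at $x=0$, so none of these sums lifts.
\end{ex}

\begin{ex}
Let $X=[0,1]$. The projections $0$ and $1$ have the same $K_0$-class but are not equivalent. A constant projection of infinite rank and corank is equivalent to $1$, but not unitarily equivalent to it. Finally, let $q(x)$ be the projection of $H=L^2[0,1]$ onto $L^2[0,x]$, and let $p(x)=q(x)\oplus1$ on $H\oplus\mb{C}\cong H$. The only solution in Corollary \ref{C:hom} is $t_i=1$, $s_i=0$. So $\pi(p)$ and $\pi(q)$ are unitarily equivalent but not homotopic.
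\end{ex}

\section{Appendix}\label{S:app}

Lemma \ref{L:frame} says that the continuous field of Hilbert spaces $(p(x)H)_{x\in Y}$ is determined by its dimension function. The recursion below follows \cite[Proposition 5.4]{BL}. Lemma \ref{L:select} takes the place of the dimension theoretic argument of \cite[Lemma 5.3]{BL}.

\begin{proof}[Proof of Lemma \ref{L:frame}]
First note that if $D\subset H$ is an open ball and $L\subset H$ is a proper closed complex subspace, then $D\smallsetminus L$ is non-empty and path connected. Indeed, $L$ has real codimension at least two. So given $\xi,\eta\in D\smallsetminus L$, some $\zeta\in D$ lies outside the nowhere dense sets $L+\mb{R}\xi$ and $L+\mb{R}\eta$. The segments from $\zeta$ to $\xi$ and to $\eta$ then miss $L$.

(1) The sets $U_j$ are open, because $p$ is strongly continuous and linear independence is an open condition. Fix a dense sequence $(v_j)$ in $H$. Suppose that $e_1,\dots,e_{j-1}$ have been constructed, and are orthonormal in $p(x)H$ where they are defined. For $x\in U_j$, let $d(x)$ be $p(x)$ minus the projection onto their span. Then $d$ is strongly continuous, projection valued and nowhere zero. The set
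\[
\Omega=\{(x,\xi)\in U_j\times H:\ \|\xi-v_j\|<1/j,\ d(x)\xi\ne0\}
\]
is open, and its fibers have the form $D\smallsetminus L$. Lemma \ref{L:select} gives a continuous $\xi:U_j\to H$ with $\xi(x)\in\Omega_x$. Put $e_j=d\xi/\|d\xi\|$.

If $p(x)$ has finite rank, the vectors $e_j(x)$ form a basis of $p(x)H$ by counting dimensions. Suppose that it has infinite rank. At step $j$, the span of $e_1(x),\dots,e_j(x)$ contains $p(x)\xi(x)$, which is within $1/j$ of $p(x)v_j$. Every tail of $(v_j)$ is dense in $H$, so the $e_j(x)$ span a dense subspace of $p(x)H$.

(2) Choose $(e_j)$ for $p$ and $(f_j)$ for $q$ as in (1). Let $u(x)$ be the partial isometry which sends each $e_j(x)$ to $f_j(x)$ and vanishes on $\ker p(x)$. Fix $y\in Y$ and let $x\to y$. If $y\in U_j$, then eventually $x\in U_j$, and
\[
u(x)e_j(y)=f_j(x)+u(x)\bigl(e_j(y)-e_j(x)\bigr)\longrightarrow f_j(y)=u(y)e_j(y).
\]
If $p(y)\eta=0$, then $\|u(x)\eta\|=\|p(x)\eta\|\to0$. Vectors of these two kinds span a dense subspace of $H$, and $\|u(x)\|\le1$. So $u$ is strongly continuous, and by symmetry so is $u^*$.
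\end{proof}

\end{document}
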